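\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Cth}{\mathcal{C}_{\theta}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\n}{\nabla}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ts}{\tilde{s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Capillary $L_p$-Christoffel--Minkowski problem without symmetry]{Capillary $L_p$-Christoffel--Minkowski problem\\ without symmetry}
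\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We remove the evenness hypothesis from the theorem of Hu and Ivaki on the capillary $L_p$-Christoffel--Minkowski problem. For $1<p<k+1$ and contact angles $\theta\leq\pi/2$ there is a unique convex solution. It is smooth and strictly convex away from the origin, and its support function is $C^{1,\alpha}$ with $\alpha=\min\{1,p/(k+1-p)\}$. Examples show that a vertex at the origin occurs for every $p$, that $\alpha$ is optimal whenever $\alpha<1$, and that smooth solvability fails for every obtuse angle, even for rotationally symmetric data. We also treat $p=1$ without symmetry, and $k=1$, $0<p<1$ for even data.
\end{abstract}
\maketitle

\section{Introduction}
The Christoffel--Minkowski problem asks which functions $\phi$ on $\Sn$ occur as the $k$-th elementary symmetric function $\si_k$ of the principal radii of a convex hypersurface; see \cite[Ch. 8]{Sch14}. By the work of Guan--Ma \cite{GM03} and Sheng--Trudinger--Wang \cite{STW04}, spherical convexity of $\phi^{-1/k}$ suffices, given the necessary balancing condition.

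In Lutwak's $L_p$ theory \cite{Lut93} the equation becomes $\si_k(\n^2h+hg)=h^{p-1}\phi$. Under an analogous convexity condition, it was solved for $p\geq k+1$ in \cite{HMS04}, and for $1<p<k+1$ and even $\phi$ by Guan--Xia \cite{GX18}. In the second range the support function may vanish if $\phi$ is not even, and the equation then degenerates. For $k=n$ this was studied in \cite{HLYZ05,CW06,JTX25}. For $k<n$, Guan and Xia gave examples of vanishing when $p$ is near $1$. For general $\phi$ and $p\geq(k+1)/2$ they constructed $C^{1,1}$ solutions that are admissible, but not necessarily convex.

The capillary version concerns convex hypersurfaces in $\overline{\R^{n+1}_+}$ that meet the boundary hyperplane at a constant angle $\theta$. Their support functions live on a spherical cap $\Cth$ with outer conormal $\mu$. With $\tau[s]=\n^2s+sg$, the problem reads
\begin{equation}\label{eq:main}
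\si_k(\tau[s])=s^{p-1}\phi\quad\text{in }\Cth,\qquad \n_\mu s=\cot\theta\,s\quad\text{on }\partial\Cth .
\end{equation}
For $k<n$ the standard hypothesis is that $w=\phi^{-1/(p+k-1)}$ satisfies
\begin{equation}\label{eq:structure}
\tau[w]\geq0\quad\text{in }\Cth,\qquad \n_\mu w\leq\cot\theta\,w\quad\text{on }\partial\Cth .
\end{equation}
The case $p=1$ was treated by Hu--Ivaki--Scheuer \cite{HIS25} and Mei--Wang--Weng \cite{MWW25b}, and the case $p\geq k+1$ in \cite{MWW25c}. For $1<p<k+1$ and $\theta<\pi/2$, Hu and Ivaki \cite{HI25} found a unique even, smooth, strictly convex solution when $\phi$ is even, that is, invariant under $(u',u_{n+1})\mapsto(-u',u_{n+1})$. The result for $k=n$ in \cite{MWW25a}, the alternative estimates in \cite{HI26}, and the dual and Orlicz extensions in \cite{LL26,MZZ26} also assume evenness in this range.

Our main result needs no symmetry. Throughout, $n\geq2$ and $0<\phi\in C^\infty(\Cth)$. Weak solutions are defined through area measures in Definition \ref{def:weak}; they are convex, nonnegative and not identically zero.

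\begin{theorem}\label{thm:main}
Let $1\leq k\leq n$, $1<p<k+1$ and $\theta\in(0,\pi/2]$. If $k<n$, assume \eqref{eq:structure}. Then \eqref{eq:main} has exactly one weak solution $s$. It has the following properties.
\begin{enumerate}[(i)]
\item On $\{s>0\}$, up to $\partial\Cth$, the function $s$ is smooth, satisfies $\tau[s]>0$ and solves \eqref{eq:main} classically. The hypersurface $\Sigma$ with support function $s$ bounds a convex body with interior points, and $\Sigma\setminus\{0\}$ is smooth, strictly convex and $\theta$-capillary.
\item We have $s\in C^{1,\alpha}(\Cth)$ with $\alpha=\min\{1,\frac{p}{k+1-p}\}$, and $|\n s|\leq Cs^{\frac{p}{k+1}}$. In particular,
\[
s\leq C\dist(\cdot,\{s=0\})^{\frac{k+1}{k+1-p}} .
\]
\item If $\phi$ is invariant under a subgroup of $O(n)$ that fixes no nonzero vector of $\R^n$, then $s$ is invariant and positive. Hence all of $\Sigma$ is smooth and strictly convex.
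\end{enumerate}
\end{theorem}

The theorem of \cite{HI25} is the case of the group $\{\pm\mathrm{id}\}$ in (iii), except that uniqueness now holds among all weak solutions. One might hope for smoothness at the origin, or for all angles $\theta\in(0,\pi)$; compare the expectation stated in the introduction of \cite{MWW25b}. Both are false, for every $k$ and $p$ in our range.

\begin{theorem}\label{thm:sharp}
Let $1\leq k\leq n$ and $1<p<k+1$.
\begin{enumerate}[(i)]
\item For every $\theta\in(0,\pi/2]$ there is $\phi$ satisfying \eqref{eq:structure} whose solution $s$ vanishes on a nonempty open set, and for which
\[
s(u^j)\geq c\dist(u^j,\{s=0\})^{\frac{k+1}{k+1-p}}>0
\]
along a sequence $u^j$ approaching $\{s=0\}$. Thus $\Sigma$ has a vertex, and \eqref{eq:main} has no smooth strictly convex solution. The growth exponent in Theorem \ref{thm:main}(ii) is optimal, and so is $\alpha$ if $p<(k+1)/2$.
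\item For every $\theta\in(\pi/2,\pi)$ there is a rotationally symmetric $\phi$ satisfying \eqref{eq:structure} for which \eqref{eq:main} has no smooth strictly convex solution.
\end{enumerate}
\end{theorem}

The method also reaches $p=1$. There, for non-even data, \cite{HIS25} requires equality in the boundary condition of \eqref{eq:structure}, and \cite{MWW25b} assumes a homotopy. Neither is needed.

\begin{theorem}\label{thm:p1}
Let $1\leq k<n$, $p=1$ and $\theta\in(0,\pi/2]$. Assume \eqref{eq:structure} and $\int_{\Cth}u_i\phi=0$ for $1\leq i\leq n$. Then \eqref{eq:main} has a smooth, strictly convex solution, unique up to horizontal translations.
\end{theorem}

For $p<1$ the usual constant rank argument has the wrong sign. When $k=1$ we can bypass it.

\begin{theorem}\label{thm:k1}
Let $k=1$, $0<p<1$ and $\theta\in(0,\pi/2]$. If $\phi$ is even and satisfies \eqref{eq:structure}, then \eqref{eq:main} has a positive, even, smooth, strictly convex solution.
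\end{theorem}

We do not know whether Theorem \ref{thm:k1} extends to $2\leq k<n$.

Section \ref{sec:prelim} collects background and proves uniqueness. Section \ref{sec:noncollapse} introduces a regularized equation that has positive solutions and respects \eqref{eq:structure}, and proves a sharp gradient estimate for it. Section \ref{sec:regularity} contains a weighted curvature bound and the optimal H\"older estimate, and Section \ref{sec:convexity} a local full rank theorem. Theorems \ref{thm:main} and \ref{thm:p1} are proved in Section \ref{sec:existence}, Theorem \ref{thm:sharp} in Section \ref{sec:examples}, and Theorem \ref{thm:k1} in Section \ref{sec:k1}.

\section{Preliminaries}\label{sec:prelim}
In this section $\theta\in(0,\pi)$. Let $E_1,\dots,E_{n+1}$ be the standard basis of $\R^{n+1}$. We take
\[
\Cth=\{u\in\Sn:u_{n+1}\geq\cos\theta\},
\]
a vertical translate of the cap used in \cite{HI25}, with the round metric $g$. Unspecified integrals are over $\Cth$ with respect to $\mathcal H^n$. For a function $s$ put
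\[
\tau=\tau[s],\qquad X=\n s+su,\qquad z=\ip{X}{E_{n+1}} .
\]
In an orthonormal frame $\{e_i\}$ we have $D_{e_i}X=\tau_{ij}e_j$. The tensor $\tau_{ijl}=\n_l\tau_{ij}$ is totally symmetric, and
\begin{equation}\label{eq:commute}
\n_i\n_i\tau_{11}=\n_1\n_1\tau_{ii}+\tau_{11}-\tau_{ii}\qquad\text{(no sum)}.
\end{equation}
On $\partial\Cth$ we have $E_{n+1}=\cos\theta\,u-\sin\theta\,\mu$, so that
\begin{equation}\label{eq:z-boundary}
z=\cos\theta\,s-\sin\theta\,\n_\mu s .
\end{equation}

A function is \emph{capillary} if $\n_\mu s=\cot\theta\,s$ on $\partial\Cth$. Examples are the horizontal linear functions and $\ell=1-\cos\theta\,u_{n+1}$, for which $\tau[\ell]=g$. If $s$ is capillary, then $\ts=s/\ell$ satisfies $\n_\mu\ts=0$ and
\begin{equation}\label{eq:ratio}
\tau[s]=\ell\,\n^2\ts+d\ell\otimes d\ts+d\ts\otimes d\ell+\ts g .
\end{equation}
Moreover, for a unit vector $e$ tangent to $\partial\Cth$ (see \cite[Sec. 2--3]{HIS25}),
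\begin{equation}\label{eq:boundary}
\tau(\mu,e)=0,\qquad (\n_\mu\tau)(e,e)=\cot\theta\,\bigl(\tau_{\mu\mu}-\tau(e,e)\bigr).
\end{equation}
If a $C^2$ function has a local maximum at a boundary point where its normal derivative vanishes, then its gradient is zero and its Hessian is nonpositive there. Such maxima will be treated as interior ones.

Let $\cK^+$ be the set of smooth capillary functions with $\tau>0$, and let $\cK$ be its closure in $C^0(\Cth)$. Using the polarization of $\si_k$, define for smooth capillary functions
\[
V(s_0,\dots,s_k)=\int s_0\,\si_k(\tau[s_1],\dots,\tau[s_k]),\qquad W(s)=V(s,\dots,s).
\]
Up to a constant, this is the capillary mixed volume with $n-k$ further entries equal to $\ell$.

\begin{theorem}[\cite{MWWX25}]\label{thm:AF}
The elements of $\cK^+$ are exactly the support functions of the strictly convex $\theta$-capillary hypersurfaces $\Sigma\subset\overline{\R^{n+1}_+}$, and $X$ parametrizes $\Sigma$. The form $V$ is symmetric. For $s_0,\dots,s_k\in\cK^+$,
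\[
V(s_0,s_1,s_2,\dots,s_k)^2\geq V(s_0,s_0,s_2,\dots,s_k)\,V(s_1,s_1,s_2,\dots,s_k),
\]
with equality only if $s_0-cs_1$ is a horizontal linear function for some $c$.
\end{theorem}

By symmetry, $V$ is monotone in each entry on $\cK^+$. Iterating the inequality gives
\begin{equation}\label{eq:Minkowski}
V(b,s,\dots,s)^{k+1}\geq W(b)W(s)^k\qquad(b,s\in\cK^+).
\end{equation}
For $s\in\cK^+$ we have $z>0$ in the interior of $\Cth$. Every unit vector in the upper half-space has inner product at least $\sin\theta$ with some point of $\Cth$. Hence
\begin{equation}\label{eq:Lipschitz}
|\n s|\leq|X|\leq\max s/\sin\theta .
\end{equation}
It follows that a nonnegative $s\in\cK$ is at least $\frac12\max s$ on a set of measure $c(n,\theta)>0$.

Suppose that $s_j\in\cK^+$ converge uniformly to $s$. If $v$ is smooth and capillary, then $-Cg\leq\tau[v]\leq Cg$. Symmetry and monotonicity therefore give
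\[
|V(v,s_j,\dots,s_j)-V(v,s_i,\dots,s_i)|\leq C\|s_j-s_i\|_{C^0}.
\]
Such $v$ are dense in $C^0$. So the measures $\si_k(\tau[s_j])\,d\mathcal H^n$ converge weakly to a measure $\cS_k(s)$ that depends only on $s$. Inequality \eqref{eq:Minkowski} extends to $\cK$, with $V(b,s,\dots,s)=\int b\,d\cS_k(s)$.

\begin{definition}\label{def:weak}
For $p>1$, a \emph{weak solution} of \eqref{eq:main} is a function $s\in\cK$ with $s\geq0$, $s\not\equiv0$ and $d\cS_k(s)=s^{p-1}\phi\,d\mathcal H^n$.
\end{definition}

Smooth strictly convex solutions are positive, and they are weak solutions. The next lemma is Lutwak's argument \cite{Lut93}, used also in \cite{GX18,HI25}.

\begin{lemma}\label{lem:unique}
Let $1<p<k+1$. There is at most one weak solution $s$. For every $0\leq b\in\cK$ with $W(b)>0$ it satisfies
\begin{equation}\label{eq:upper}
\Bigl(\int s^p\phi\Bigr)^{\frac1p-\frac1{k+1}}\leq W(b)^{-\frac1{k+1}}\Bigl(\int b^p\phi\Bigr)^{\frac1p}.
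\end{equation}
\end{lemma}

\begin{proof}
We have $W(s)=\int s^p\phi>0$. By \eqref{eq:Minkowski} and H\"older's inequality,
\[
W(b)^{\frac1{k+1}}W(s)^{\frac k{k+1}}\leq\int bs^{p-1}\phi\leq\Bigl(\int b^p\phi\Bigr)^{\frac1p}W(s)^{1-\frac1p},
\]
which is \eqref{eq:upper}. If $b$ is a second weak solution, this yields $W(s)\leq W(b)$, and so $W(s)=W(b)$ by symmetry. Then equality holds in H\"older's inequality. Thus $b$ is a multiple of $s$, and hence $b=s$.
\end{proof}

Finally, let $F=\log\si_k$. At a diagonal matrix with eigenvalues $\la_i>0$, the derivative $F^{ij}$ is diagonal, with $F^{ii}=\si_{k-1}(\la|i)/\si_k$. The numbers $F^{ii}\la_i$ lie in $(0,1]$, are ordered like the $\la_i$, and have sum $k$. Maclaurin's inequality gives $\cT:=\sum_iF^{ii}\geq c\,\si_k^{-1/k}$.

\begin{lemma}\label{lem:algebra}
Let $k\geq2$, let $\la_1$ be any of the eigenvalues, and put $\nu=(\si_k/\la_1)^{1/(k-1)}$. Then $1-F^{11}\la_1\leq C\nu/\la_1$. If $F^{11}\la_1\geq\frac12$, then $\cT\geq c/\nu$.
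\end{lemma}

\begin{proof}
Since $\si_{k-1}(\la|1)\leq\nu^{k-1}$, Maclaurin's inequality gives $\si_k(\la|1)\leq C\nu^k$. Also $1-F^{11}\la_1=\si_k(\la|1)/\si_k$, which proves the first claim. If $F^{11}\la_1\geq\frac12$, then $\si_{k-1}(\la|1)\geq\frac12\nu^{k-1}$. Hence $\si_{k-1}\geq\la_1\si_{k-2}(\la|1)\geq c\la_1\nu^{k-2}$, and $\cT\geq\si_{k-1}/\si_k\geq c/\nu$.
\end{proof}

\section{Non-collapsing Estimates}\label{sec:noncollapse}
In Sections \ref{sec:noncollapse}--\ref{sec:existence} we fix $1\leq k\leq n$, $1\leq p<k+1$ and $\theta\in(0,\pi/2]$, and write
\[
q=p-1,\qquad\gamma=\frac p{k+1},\qquad\beta=\frac1{1-\gamma}=\frac{k+1}{k+1-p}.
\]
For $\ep\in(0,1]$ and $t>0$ let
\[
G_\ep(u,t)=(1-\ep)\,\phi(u)^{-1/k}\,t^{-q/k}+\ep\,\ell(u)^nt^{-n}.
\]
We look for a positive $s\in\cK^+$ and a number $\Lambda>0$ such that
\begin{equation}\label{eq:reg}
\si_k(\tau[s])=\Lambda\,G_\ep(u,s)^{-k},\qquad W(s)=W(\ell).
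\end{equation}
For $\ep=1$ a solution is $s=\ell$, $\Lambda=\binom nk$. In this section and the next, $(s,\Lambda)$ solves \eqref{eq:reg}. The constants $c,C$ depend only on $n,k,p,\theta,\phi$, and not on $\ep$. Condition \eqref{eq:structure} is not needed yet.

\begin{lemma}\label{lem:C0}
We have
\[
c\leq\max s\leq C,\qquad c\leq\Lambda\leq C,\qquad\si_k(\tau)\leq Cs^q,\qquad s\geq c\,\ep^{\frac1{n-1}}.
\]
\end{lemma}

\begin{proof}
Monotonicity and $W(s)=W(\ell)$ give $\max\ts\geq1$. By \eqref{eq:Minkowski}, $\int(\ell-s)\si_k(\tau)\geq0$. The function $G_\ep^{-k}$ increases in $t$, and it lies in $[c,C]$ at $t=\ell$. Hence
\[
c\int(s-\ell)_+\leq C\int(\ell-s)_+\leq C,
\]
and \eqref{eq:Lipschitz} yields $\max s\leq C$. Since $q/k<n$, it follows that $G_\ep(u,s)\geq cs^{-q/k}$. On the other hand, $G_\ep(u,s)\leq C$ where $s\geq\frac12\max s$. The identity $\Lambda\int sG_\ep^{-k}=W(\ell)$ now bounds $\Lambda$ from both sides, and the bound for $\si_k$ follows. At a minimum of $\ts$ we have $\tau\geq\ts g$ by \eqref{eq:ratio}, and so $\ts^k\leq C\ep^{-k}\ts^{nk}$.
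\end{proof}

Write the equation as
\[
F(\tau)=f,\qquad f(u)=\Phi(u,\log s(u)),\qquad\Phi(u,r)=\log\Lambda-k\log G_\ep(u,e^r).
\]
The first and second derivatives of $\Phi$ are bounded uniformly in $\ep$ and $r$, and $\hat q:=\Phi_r$ lies in $[q,nk]$. Therefore
\begin{equation}\label{eq:df}
\n f=\hat q\,\frac{\n s}s+O(1),\qquad\n^2f=\hat q\,\frac{\n^2s}s+O\Bigl(1+\frac{|\n s|^2}{s^2}\Bigr).
\end{equation}

The following estimate will prevent collapse. Estimates of this type go back to \cite{GX18}, and the exponents below $(p-1)/k$ were reached in \cite{HI26}. We use a variant of the test function of \cite{HI26}, and Lemma \ref{lem:algebra} gives the optimal exponent.

\begin{proposition}\label{prop:gradient}
We have $|X|\leq Cs^\gamma$.
\end{proposition}

\begin{proof}
Let $\zeta=u-\cos\theta\,E_{n+1}=\n\ell+\ell u$ and $Y=\ell\n\ts=X-\ts\zeta$. It suffices to bound $M=\max|Y|/\ts^\gamma$. We have
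\begin{equation}\label{eq:DY}
D_{e_i}Y=(\tau_{ij}-\ts\delta_{ij})e_j-\ts_i\zeta .
\end{equation}
On $\partial\Cth$ the vector $Y$ is orthogonal to $\mu$. So \eqref{eq:boundary} and \eqref{eq:DY} show that $|Y|^2/\ts^{2\gamma}$ has zero normal derivative, and we may treat a maximum point as an interior one.

Assume that $M$ is large. At a maximum point put $y=|Y|$, $e_1=Y/y$ and $\eta=s/y\leq C/M$. Then $\ts_i=\delta_{i1}y/\ell$. By \eqref{eq:DY}, the first order condition says that $e_1$ is an eigenvector of $\tau$ with eigenvalue
\[
\la_1=\gamma\frac{y^2}s+\ts+\frac{y\ell_1}\ell=\gamma\frac{y^2}s\,(1+O(\eta)).
\]
Complete $e_1$ to a frame that diagonalizes $\tau$. Regard $e_1$ as a fixed vector of $\R^{n+1}$ and let $\omega=\ip Y{e_1}\leq|Y|$. Then $\log\omega-\gamma\log\ts$ has a critical local maximum at the same point. From \eqref{eq:DY} and \eqref{eq:ratio},
\[
\omega_{ii}=\tau_{ii1}-\ell_1\ts_{ii}-2\ts_1\delta_{i1},\qquad\ell\,\ts_{ii}=\la_i-\ts-2\ell_i\ts_i .
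\]
Consequently,
\begin{align*}
0&\geq sF^{ii}(\log\omega-\gamma\log\ts)_{ii}\\
&=\eta f_1-\Bigl(\gamma+\frac{\eta\ell_1}\ell\Bigr)\Bigl(k-\ts\cT-\frac{2F^{11}\ell_1y}\ell\Bigr)-2F^{11}\ts+\gamma(1-\gamma)F^{11}\frac{y^2}s .
\end{align*}
Here $\eta f_1\geq q-C\eta$ by \eqref{eq:df}, and $F^{11}y\leq y/\la_1\leq C\eta$. Since $q-k\gamma=-(1-\gamma)$, we obtain
\begin{equation}\label{eq:grad-key}
0\geq-(1-\gamma)(1-F^{11}\la_1)+c\,s\cT-C\eta .
\end{equation}

By Lemma \ref{lem:C0} and $y=M\ts^\gamma$,
\[
\frac{\si_k}{\la_1}\leq C\frac{s^p}{y^2}\leq CM^{-(k+1)}y^{k-1}.
\]
If $k=1$, the left side is at least $1$, and so $M\leq C$. If $k\geq2$, then $\nu\leq Cy/M$ in Lemma \ref{lem:algebra}. That lemma gives first $1-F^{11}\la_1\leq C\eta$, and then $s\cT\geq cM\eta$. Now \eqref{eq:grad-key} becomes $0\geq(cM-C)\eta$.
\end{proof}

\section{Regularity Estimates}\label{sec:regularity}
Differentiating $z$, and using \eqref{eq:df} and $z\geq0$, we find
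\begin{equation}\label{eq:Lz}
z_i=\tau_{ij}\ip{e_j}{E_{n+1}},\qquad F^{ij}z_{ij}=\ip{\n f}{E_{n+1}}-ku_{n+1}=\hat q\,\frac zs+O(1)\geq-C .
\end{equation}
The first estimate is of Pogorelov type (compare \cite{CW01}), with $s$ itself as the weight.

\begin{proposition}\label{prop:C2}
The largest eigenvalue of $\tau$ satisfies $s\la_{\max}\leq C$.
\end{proposition}

\begin{proof}
Consider a maximum point of $s\la_{\max}+Az$, where $A$ is chosen below. Let $e_1$ be a unit eigenvector for $\la_1=\la_{\max}$ there, extended by parallel transport along geodesics from that point. Then $P=s\tau_{11}+Az$ has a local maximum at the same point.

Suppose that the point lies on $\partial\Cth$. By \eqref{eq:boundary}, we may take $e_1$ tangential or equal to $\mu$. In the first case, $\n_\mu(s\tau_{11})=\cot\theta\,s\tau_{\mu\mu}$. In the second case, summing over a tangential eigenbasis $\{e_a\}$,
\[
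F^{\mu\mu}\n_\mu\tau_{\mu\mu}=f_\mu+\cot\theta\sum_aF^{aa}(\la_a-\tau_{\mu\mu})\leq f_\mu\leq C ,
\]
while $F^{\mu\mu}\tau_{\mu\mu}\geq k/n$. In both cases $\n_\mu(s\tau_{11})\leq C\tau_{\mu\mu}$. Since $\n_\mu z=-\sin\theta\,\tau_{\mu\mu}$, we can fix $A$ so that $\n_\mu P<0$. The maximum is therefore attained in the interior.

There, in a frame that diagonalizes $\tau$,
\begin{equation}\label{eq:crit}
s\tau_{11i}+\la_1s_i=-Az_i,\qquad|z_i|\leq\la_i .
\end{equation}
In particular $|\n\tau_{11}|\leq C\la_1/s$. By concavity of $F$ and $F^{ii}-F^{11}=(\la_1-\la_i)\si_{k-2}(\la|1i)/\si_k$,
\[
-F^{ij,rl}\tau_{ij1}\tau_{rl1}\geq2\sum_{i>1}\frac{\si_{k-2}(\la|1i)}{\si_k}\tau_{11i}^2\geq\frac2{\la_1}\sum_i(F^{ii}-F^{11})\tau_{11i}^2 .
\]
Together with \eqref{eq:commute} this gives
\[
F^{ii}\n_i\n_i\tau_{11}\geq f_{11}+\la_1\cT-k+\frac2{\la_1}\sum_i(F^{ii}-F^{11})\tau_{11i}^2 .
\]
Also $F^{ii}s_{ii}=k-s\cT$. The terms containing $\cT$ cancel, and we obtain
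\begin{align*}
0\geq F^{ii}P_{ii}\geq{}&k\la_1+sf_{11}-ks+AF^{ii}z_{ii}\\
&+\frac2{\la_1}\sum_iF^{ii}\tau_{11i}(s\tau_{11i}+\la_1s_i)-\frac{2s}{\la_1}F^{11}|\n\tau_{11}|^2 .
\end{align*}
By \eqref{eq:df}, \eqref{eq:Lz}, \eqref{eq:crit} and $F^{ii}\la_i\leq1$, every term after the first is at least $-C/s$. Thus $s\la_1\leq C$ at the maximum point, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:height}
We have $z\leq C(u_{n+1}-\cos\theta)$.
\end{lemma}

\begin{proof}
Put $t=u_{n+1}\geq0$ and $\omega(t)=A(e^{-N\cos\theta}-e^{-Nt})$. The function $z-\omega(t)$ vanishes on $\partial\Cth$. At an interior maximum, \eqref{eq:Lz} and $\n^2t=-tg$ give
\[
\tau(\n t,\cdot)=\omega'\,dt,\qquad\omega'\,t\,\cT+N\omega'F^{ij}t_it_j\leq C .
\]
If $t\geq\frac12$, then $\omega'\leq C$ because $\cT\geq c$. If $t<\frac12$, then $|\n t|^2\geq\frac34$, and $\n t$ is an eigenvector with eigenvalue $\la_1=\omega'$. For $k=1$ this again gives $\omega'\leq C$. For $k\geq2$, Lemma \ref{lem:algebra} shows that either $\omega'\leq C$ or $F^{11}\la_1\geq\frac12$, and the latter forces $N\leq C$. Choosing first $N$ and then $A$ large excludes all cases. Hence $z\leq\omega(t)$.
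\end{proof}

For small $p$ the second derivatives need not be uniformly bounded. To reach the optimal H\"older exponent we apply the maximum principle to second differences, a device familiar from \cite{Caf00}.

\begin{proposition}\label{prop:Holder}
If $p>1$, then $\|s\|_{C^{1,\alpha}(\Cth)}\leq C$ for $\alpha=\min\{1,\beta-1\}$.
\end{proposition}

\begin{proof}
Put $a=\beta$ if $\beta<2$. Otherwise let $a\in[\frac32,2)$ be arbitrary; the constants will not depend on it. Let $h:\R^{n+1}\to\R$ be the support function of the body bounded by $\Sigma$, and let $\Gamma$ be the closed convex cone over $\Cth$. On $\Gamma\setminus\{0\}$ we have $Dh(x)=X(x/|x|)$. Outside $\Gamma$, and away from the vertical axis,
\[
Dh(x)=X\bigl(\sin\theta\,x'/|x'|+\cos\theta\,E_{n+1}\bigr).
\]
Thus $h$ is locally $C^{1,1}$ away from the ray $\{-tE_{n+1}:t\geq0\}$. Moreover $\partial_{n+1}h\geq0$, with strict inequality exactly in the interior of $\Gamma$.

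For $x\in\Gamma$ and $0<|\xi|\leq|x|/2$ define
\[
\Theta(x,\xi)=h(x+\xi)+h(x-\xi)-2h(x),\qquad Q(x,\xi)=|x|^{a-1}|\xi|^{-a}\,\Theta(x,\xi).
\]
The function $Q$ is $0$-homogeneous, and it tends to zero as $|\xi|/|x|\to0$. So it attains its maximum $M$ at some $(x,\xi)$ with $|x|=1$. We may assume $\xi_{n+1}\leq0$. Put $\delta=|\xi|$, so that $\Theta=M\delta^a$. We claim that $M\leq C$. Suppose that $M$ is large. Then $\delta$ is small, since $\Theta\leq C\delta$.

\emph{Step 1: first order conditions.} Let $X_\pm=Dh(x\pm\xi)$, and let $z_\pm$ and $z_0$ be the values of $\partial_{n+1}h$ at $x\pm\xi$ and $x$. Varying $\xi$, and moving $x$ upwards, gives
\begin{equation}\label{eq:first}
X_+-X_-=a\Theta\,\delta^{-2}\xi,\qquad z_++z_-+(a-1)\Theta\,x_{n+1}\leq2z_0 .
\end{equation}
The numbers $B_\pm=h(x)-\ip{X_\pm}x$ are nonnegative. By \eqref{eq:first} and $\ip{X_\pm}{x\pm\xi}=h(x\pm\xi)$,
\[
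B_++B_-=(a-1)\Theta,\qquad B_--B_+=a\Theta\,\delta^{-2}\ip\xi x .
\]
Hence
\begin{equation}\label{eq:perp}
|\ip\xi x|\leq\delta^2,\qquad|x\pm\xi|=1+O(\delta^2).
\end{equation}

\emph{Step 2: the three points lie in $\Gamma$.} By \eqref{eq:first}, $z_--z_+=a\Theta\delta^{-2}|\xi_{n+1}|$. If $z_+>0$, then $x\pm\xi$, and hence $x$, are interior points of $\Gamma$. If $z_+=0$, then $x_{n+1}+\xi_{n+1}\leq\cos\theta\,|x+\xi|$. Lemma \ref{lem:height} and \eqref{eq:perp} then give $z_0\leq C(|\xi_{n+1}|+\delta^2\cos\theta)$. Since $\Theta\delta^{-2}\geq M$, the inequality in \eqref{eq:first} implies
\[
M\bigl(|\xi_{n+1}|+(a-1)\delta^2\cos\theta\bigr)\leq C\bigl(|\xi_{n+1}|+\delta^2\cos\theta\bigr).
\]
As $M$ is large, this forces $\theta=\pi/2$ and $\xi_{n+1}=x_{n+1}=0$. In this exceptional case $\Gamma$ is a half-space, and all three points lie on its boundary. Then $\Theta(\cdot,\xi)$ is smooth in $\Gamma$ near $x$, with zero normal derivative.

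\emph{Step 3: the second order condition.} For small $v\perp x$ with $x+v\in\Gamma$ we have $|x+v|\geq1$, and so $\Theta(x+v,\xi)\leq\Theta(x,\xi)$. In both cases of Step 2 it follows that
\[
A_++A_-\leq2\tau(x),\qquad\text{where }A_\pm=D^2h(x\pm\xi)|_{x^\perp}.
\]
Put $u_\pm=(x\pm\xi)/|x\pm\xi|$. The form $A_\pm$ is the pull-back of $\tau(u_\pm)/|x\pm\xi|$ under the orthogonal projection $x^\perp\to u_\pm^\perp$. The singular values of this projection are at least $\ip x{u_\pm}\geq1-C\delta^2$. By the min-max principle, $F(A_\pm)\geq f(u_\pm)-C\delta^2$. Concavity and monotonicity of $F$ now give
\begin{equation}\label{eq:three}
f(u_+)+f(u_-)-2f(x)\leq C\delta^2 .
\end{equation}

\emph{Step 4: the bound for $M$.} By Proposition \ref{prop:gradient},
\[
|h(x\pm\xi)^{1-\gamma}-s(x)^{1-\gamma}|\leq C\delta .
\]
Let $\rho=\delta\,s(x)^{\gamma-1}\geq c\delta$, and fix a small $c_0\in(0,1)$. If $\rho\geq c_0$, then $\Theta\leq h(x+\xi)+h(x-\xi)\leq C\delta^\beta$, and so $M\leq C$.

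If $\rho<c_0$, then $h(x\pm\xi)=s(x)(1+O(\rho))$. By \eqref{eq:perp}, the two numbers $\log s(u_\pm)-\log s(x)$ are $O(\rho)$, and their sum is $\Theta/s(x)+O(\rho^2)$. The points $u_\pm$ lie on opposite sides of $x$ on a geodesic, at distances $\delta+O(\delta^2)$. Taylor expansion of $\Phi$ gives
\[
f(u_+)+f(u_-)-2f(x)\geq q\,\frac\Theta{s(x)}-C\rho^2 .
\]
Since $q>0$, comparison with \eqref{eq:three} yields
\[
\Theta\leq Cs(x)\rho^2\leq Cs(x)\rho^a=C\delta^as(x)^{1-a/\beta}\leq C\delta^a .
\]
This proves the claim.

By convexity, $h(x+\xi)\leq h(x)+\ip{Dh(x)}\xi+C|\xi|^a$ for all $x\in\Cth$ and $|\xi|\leq\frac12$. Let $x,\bar x\in\Cth$ and $|v|\leq r=|x-\bar x|\leq\frac14$. Then
\[
h(\bar x)+\ip{Dh(\bar x)}v\leq h(\bar x+v)\leq h(\bar x)+\ip{Dh(x)}v+Cr^a .
\]
Thus $|X(\bar x)-X(x)|\leq Cr^{a-1}$. If $\beta\geq2$, let $a\to2$.
\end{proof}

On any region where $s\geq c_1>0$, Proposition \ref{prop:C2} confines $\tau$ to a compact subset of the G{\aa}rding cone. There the equation is concave and uniformly elliptic. The Evans--Krylov estimate, its boundary version for oblique problems (\cite{LT86}; see \cite{LZ18} for a local statement) and Schauder theory give the following.

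\begin{proposition}\label{prop:higher}
Let $U'\Subset U$ be relatively open in $\Cth$, and suppose that $s\geq c_1>0$ on $U$. Then all derivatives of $s$ on $U'$ are bounded independently of $\ep$.
\end{proposition}

\section{Strict Convexity}\label{sec:convexity}
We need a local form of the full rank theorem of \cite{HIS25}. The interior argument follows \cite{BIS23}, and the boundary argument follows \cite{HIS25}.

\begin{theorem}\label{thm:rank}
Let $U\subset\Cth$ be relatively open and connected. Let $s\in C^\infty(U)$ be capillary along $U\cap\partial\Cth$, with $\tau\geq0$ and $\si_k(\tau)>0$. Suppose that $G=\si_k(\tau)^{-1/k}$ satisfies
\begin{equation}\label{eq:G}
\tau[G]\geq-\kappa\,\tau[s]\quad\text{in }U,\qquad\n_\mu G\leq\cot\theta\,G\quad\text{on }U\cap\partial\Cth,
\end{equation}
for a continuous function $\kappa$. If $\tau>0$ at one point, then $\tau>0$ in $U$.
\end{theorem}

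\begin{proof}
Let $\cF=-\si_k^{-1/k}$. Then $\cF^{ij}$ is positive definite and $\cF^{ij}\tau_{ij}=G$. The function $A\mapsto\cF(A^{-1})=-(\si_n/\si_{n-k})^{1/k}(A)$ is convex on positive definite matrices. Hence, at a positive diagonal matrix,
\begin{equation}\label{eq:inverse}
\ddot\cF(B,B)+2\sum_{i,j}\cF^{ii}B_{ij}^2/\la_j\geq0\qquad\text{for all symmetric }B.
\end{equation}

In this proof $\la_1$ is the smallest eigenvalue of $\tau$, and constants are locally uniform in $U$. Let a smooth function $\varphi$ touch $\la_1$ from below at an interior point. Diagonalize $\tau$ there, and let $d$ be the multiplicity of $\la_1$. By \cite[Lem. 5]{BCD17},
\[
\tau_{abi}=\varphi_i\delta_{ab}\quad(a,b\leq d),\qquad\varphi_{ii}\leq\n_i\n_i\tau_{11}-2\sum_{j>d}\frac{\tau_{1ji}^2}{\la_j-\la_1}.
\]
Put $B=\n_1\tau$. Differentiate $\cF(\tau)=-G$ twice and use \eqref{eq:commute} to obtain
\[
\cF^{ii}\varphi_{ii}\leq-\tau[G]_{11}+\la_1\sum_i\cF^{ii}-\ddot\cF(B,B)-2\sum_{i,j>d}\cF^{ii}B_{ij}^2/\la_j .
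\]
Let $B'$ be the block of $B$ with both indices greater than $d$. Since $\n\tau$ is totally symmetric, $|B-B'|\leq C|\n\varphi|$. So replacing $\ddot\cF(B,B)$ by $\ddot\cF(B',B')$ costs at most $C|\n\varphi|$. Apply \eqref{eq:inverse} to $B'$ at $\tau+tg$, and let $t\to0^+$. With \eqref{eq:G} we find
\[
\cF^{ij}\varphi_{ij}\leq C(\la_1+|\n\varphi|).
\]
Thus $\la_1\geq0$ is a viscosity supersolution. By the strong minimum principle, it is positive at all interior points of $U$.

Suppose that $\la_1=0$ at a boundary point. By \eqref{eq:boundary} there is a unit null vector $e$ that is tangential or equal to $\mu$. Hopf's lemma shows that $\la_1$ grows at least linearly along the inward normal geodesic. Hence $(\n_\mu\tau)(e,e)<0$. If $e$ is tangential, however, \eqref{eq:boundary} gives $(\n_\mu\tau)(e,e)=\cot\theta\,\tau_{\mu\mu}\geq0$. If $e=\mu$, then, summing over a tangential eigenbasis,
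\[
\cF^{\mu\mu}\n_\mu\tau_{\mu\mu}=-G_\mu+\cot\theta\sum_a\cF^{aa}\la_a=\cot\theta\,G-G_\mu\geq0 .
\]
Both cases are contradictory.
\end{proof}

\begin{lemma}\label{lem:G}
Assume \eqref{eq:structure}, and let $s$ be smooth, positive and capillary on $U$. Then for every $\ep\in[0,1]$, each positive multiple of $G_\ep(u,s(u))$ satisfies \eqref{eq:G}.
\end{lemma}

\begin{proof}
For $a\geq0$ and $G=w^{1+a}s^{-a}$ one computes
\[
\frac{\tau[G]}G=(1+a)\frac{\tau[w]}w-a\frac{\tau[s]}s+a(1+a)\,d\log\frac ws\otimes d\log\frac ws .
\]
So $G$ satisfies \eqref{eq:G} whenever $w>0$ satisfies \eqref{eq:structure}. Condition \eqref{eq:G} is preserved by positive linear combinations. The two terms of $G_\ep$ correspond to
\[
(w,a)=(\phi^{-1/(k+q)},\,q/k)\qquad\text{and}\qquad(w,a)=(\ell^b,\,n),\quad b=\tfrac n{n+1}.
\]
It remains to check \eqref{eq:structure} for $\ell^b$. On the boundary, $\n_\mu\log\ell^b=b\cot\theta\leq\cot\theta$. In $\Cth$ we have $|\n\ell|^2\leq1-u_{n+1}^2\leq\ell$, and hence
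\[
\ell^{2-b}\tau[\ell^b]=\bigl(b\ell+(1-b)\ell^2\bigr)g-b(1-b)\,d\ell\otimes d\ell\geq0.\qedhere
\]
\end{proof}

\section{Existence and uniqueness}\label{sec:existence}
In this section we assume \eqref{eq:structure} if $k<n$. For $k=n$, Theorem \ref{thm:rank} is not needed, because $\tau\geq0$ and $\si_n(\tau)>0$ imply $\tau>0$.

\begin{proposition}\label{prop:reg-exist}
Problem \eqref{eq:reg} has a solution for every $\ep\in(0,1]$.
\end{proposition}

\begin{proof}
The set $I$ of solvable parameters contains $1$. We first show that it is closed in $(0,1]$. Let $\ep_j\in I$ tend to $\ep>0$. By Lemma \ref{lem:C0} and Proposition \ref{prop:higher}, a subsequence of the solutions converges smoothly. The limit $s$ is positive, solves the equations in \eqref{eq:reg}, and has $\tau\geq0$. At a minimum of $\ts$ we have $\tau\geq\ts g>0$. By Theorem \ref{thm:rank} and Lemma \ref{lem:G}, $s\in\cK^+$.

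For openness we use the Alexandrov--Fenchel inequality, as in \cite{GX18}. Write $\psi=G_\ep^{-k}$, so that $\psi_t>0$. The linearization of \eqref{eq:reg} at a solution is
\[
(v,m)\longmapsto\Bigl(\si_k^{ij}\tau_{ij}[v]-\Lambda\psi_tv-m\psi,\ (k+1)\int v\,\si_k(\tau[s])\Bigr).
\]
It maps pairs consisting of a capillary $C^{4,1/2}$ function and a real number to $C^{2,1/2}\times\R$. By the theory of oblique derivative problems it is Fredholm of index zero.

If $(v,m)$ lies in the kernel, then $v$ is smooth and $V(v,s,\dots,s)=\Lambda\int v\psi=0$. Theorem \ref{thm:AF}, applied to $s+\eta v$ and $s$ with $\eta$ small, gives $V(v,v,s,\dots,s)\leq0$. Multiplying the first component by $v$ and integrating yields
\[
\Lambda\int\psi_tv^2=kV(v,v,s,\dots,s)\leq0 .
\]
Thus $v=0$ and $m=0$. The implicit function theorem and elliptic regularity show that $I$ is open.
\end{proof}

Take solutions $(s_j,\Lambda_j)$ with $\ep_j\to0$. By Lemma \ref{lem:C0} and \eqref{eq:Lipschitz}, we may assume that $\Lambda_j\to\Lambda>0$ and $s_j\to s\in\cK$ uniformly. Here $s\geq0$ and $s\not\equiv0$. Let
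\[
U=\{s>0\},\qquad Z=\{s=0\}.
\]
By Proposition \ref{prop:higher}, the convergence is locally smooth on $U$, and $\si_k(\tau[s])=\Lambda s^q\phi$ there. Proposition \ref{prop:gradient} then shows that $s_j\to s$ in $C^1(\Cth)$, and that
\begin{equation}\label{eq:limit}
|X|\leq Cs^\gamma,\qquad z\geq0,\qquad\ip{X(\bar u)}u\leq s(u)\quad(u,\bar u\in\Cth).
\end{equation}
In particular, $X$ vanishes exactly on $Z$.

\begin{proposition}\label{prop:limit}
We have $s(E_{n+1})>0$, and $\tau[s]>0$ on $U$. The convex hull $\widehat\Sigma$ of $\Sigma=X(\Cth)$ has interior points.
\end{proposition}

\begin{proof}
Let $h$ be the $1$-homogeneous extension of $s$ to the cone $\Gamma$ over $\Cth$. It is nondecreasing in $x_{n+1}$, since $z\geq0$. If $s(E_{n+1})=0$, then $Dh(E_{n+1})=0$. For every $x\in\Gamma$ we would then have
\[
h(x)\leq h(x+tE_{n+1})=t\,h(E_{n+1}+x/t)\longrightarrow0\qquad(t\to\infty),
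\]
which contradicts $s\not\equiv0$. So $s(E_{n+1})>0$. By the same monotonicity, $U$ contains the meridian from each of its points to $E_{n+1}$. Hence $U$ is connected.

Put $y=\frac12X(E_{n+1})$, so that $y_{n+1}>0$. By \eqref{eq:limit}, $v=s-\ip yu$ satisfies $v\geq s/2$. By \eqref{eq:z-boundary},
\[
\n_\mu v=\cot\theta\,v+y_{n+1}/\sin\theta>0\qquad\text{on }\partial\Cth .
\]
Thus $v$ attains its minimum $r\geq0$ at an interior point $\bar u$. There $X(\bar u)=y+r\bar u$, which has positive height. It follows that $\bar u\in U$, that $r\geq s(\bar u)/2>0$, and that $\tau[s]=\tau[v]\geq rg$ at $\bar u$. Theorem \ref{thm:rank} and Lemma \ref{lem:G} with $\ep=0$ give $\tau>0$ on $U$. In particular, $\Sigma$ does not lie in a hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $q>0$ and $\si_k(\tau[s_j])\leq Cs_j^q$, the functions $\si_k(\tau[s_j])$ converge boundedly to $\Lambda s^q\phi$ at every point of $\Cth$. Therefore $\Lambda^{-1/(k-q)}s$ is a weak solution. It is the only one by Lemma \ref{lem:unique}. We denote it again by $s$.

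By \eqref{eq:limit}, $s$ is the restriction to $\Cth$ of the support function of $\widehat\Sigma$. On $U$ the map $X$ is an immersion with normal $u$. It is injective, because $X(u)=X(\bar u)$ would make $h$ linear on the segment from $u$ to $\bar u$. It is also proper onto $\Sigma\setminus\{0\}$. The height $z$ vanishes on $\partial\Cth$ and increases strictly along meridians in $U$ towards the pole. This proves (i). Part (ii) follows from Propositions \ref{prop:gradient} and \ref{prop:Holder}; the growth bound holds because $s^{1-\gamma}$ is Lipschitz.

In (iii), uniqueness shows that $s$, and hence $\widehat\Sigma$, is invariant. The centroid of $\widehat\Sigma$ is then an interior point of the form $tE_{n+1}$ with $t>0$. Consequently $s(u)>tu_{n+1}\geq0$ on $\Cth$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p1}]
For existence it suffices to show that $Z$ is empty. Suppose not, and let $y=(y',y_{n+1})$ be an interior point of $\widehat\Sigma$. On $Z$ we have $\ip yu<0$ and $y_{n+1}u_{n+1}\geq0$. So the horizontal linear function $l(u)=\ip{y'}{u'}$ satisfies $l\leq-c_1<0$ on a neighbourhood $N$ of $Z$.

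Since $q=0$, the function $\si_k(\tau[s_j])$ is a constant multiple of $\phi\,(1+x_j)^{-k}$, where
\[
x_j=\frac{\ep_j}{1-\ep_j}\,\phi^{1/k}\,\ts_j^{\,-n}.
\]
The symmetry of $V$ gives $\int l\,\si_k(\tau[s_j])=0$, and $\int l\phi=0$ by hypothesis. Thus
\[
\int l\phi\,\frac{1-(1+x_j)^{-k}}{\ep_j}=0 .
\]
Outside $N$ the integrand is bounded uniformly in $j$. It follows that $\int_N\min\{\ep_j^{-1},s_j^{-n}\}$ is bounded. By Fatou's lemma, $\int_Ns^{-n}<\infty$. This is impossible for a Lipschitz function with a zero.

If two solutions are given, \eqref{eq:Minkowski} shows that they have the same value of $W$ and that equality holds in \eqref{eq:Minkowski}. The equality case of Theorem \ref{thm:AF} then shows that they differ by a horizontal linear function.
\end{proof}

\section{Examples}\label{sec:examples}
Let $\theta\in(0,\pi)$ and $1<p<k+1$, and keep the notation $q,\gamma,\beta$. Define
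\[
u^*=\sin\theta\,E_1+\cos\theta\,E_{n+1}\in\partial\Cth,\qquad t=\frac{1-\ip u{u^*}}\ell=1-\frac{\sin\theta\,u_1}\ell .
\]
The function $\ell t$ is capillary, and $\tau[\ell t]=g$. The function $t\geq0$ vanishes only at $u^*$, and it satisfies $\n_\mu t=0$ and $|\n t|^2\leq Ct$. Moreover $\ell\n t=(1-t)\zeta-\sin\theta\,E_1$, where $\zeta=u-\cos\theta\,E_{n+1}$. Since $|\zeta|=\sin\theta$ whenever $\zeta$ is horizontal, $\n t\neq0$ on $\{0<t<1\}$.

\begin{lemma}\label{lem:barrier}
Let $s\geq0$ be continuous on $\Cth$. Suppose that on $\{s>0\}$ it is smooth, solves \eqref{eq:main}, and has $\tau\geq0$. Let $\rho,r>0$ with $\rho+r\leq1$, and assume that $s\not\equiv0$ on $\{t\leq\rho\}$. Then
\[
\min_{\{t\leq\rho+r\}}\phi\leq C(\rho+r)L^{k+1},\qquad\text{where }L=\frac1r\max_{\{t\leq\rho+r\}}\ts^{\,1-\gamma},
\]
and $C$ depends only on $n,k,p,\theta$.
\end{lemma}

\begin{proof}
Let $v=\ts^{1-\gamma}$ and $\chi(t)=Lr^{-2}(t-\rho)_+^3$. The maximum of $v-\chi(t)$ over $\{t\leq\rho+r\}$ is positive. So it is attained at a point where $v>0$ and $t<\rho+r$. The normal derivative vanishes on $\partial\Cth$, and therefore at this point
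\[
\n v=\chi'\n t,\qquad\n^2v\leq\chi'\n^2t+\chi''\,dt\otimes dt .
\]
Here $v\leq Lr$, $\chi'\leq3L$ and $v\chi''\leq6L^2$. Inserting $\ts=v^\beta$ in \eqref{eq:ratio} gives
\[
0\leq\tau\leq Cv^{\beta-1}L\Bigl(g+\frac Lv\,dt\otimes dt\Bigr).
\]
Since $|\n t|^2\leq C(\rho+r)$ and $1\leq(\rho+r)L/v$, we obtain
\[
s^q\phi=\si_k(\tau)\leq C(\rho+r)L^{k+1}v^{k(\beta-1)-1}.
\]
The claim follows because $k(\beta-1)-1=\beta q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) For $\eta\in(0,\frac12)$ let
\[
w=\ell\,(t+\eta),\qquad\phi=w^{-(k+q)}.
\]
Then $w$ is capillary and $\tau[w]=(1+\eta)g$, so \eqref{eq:structure} holds. Let $s$ be the solution given by Theorem \ref{thm:main}.

Let $\chi$ be a convex mollification of $(t-\frac12)_+$ that agrees with it outside $(\frac14,\frac34)$. Put $b=\ell\chi(t)$. This function is capillary, and by \eqref{eq:ratio},
\[
\tau[b]=\bigl(\chi+(1-t)\chi'\bigr)g+\ell\chi''\,dt\otimes dt\geq0 .
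\]
Near the pole, where $t=1$, we have $\tau[b]=g/2$. Thus $b\in\cK$ and $W(b)>0$. Uniformly in $\eta$ we have $\int b^p\phi\leq C$ and $\phi\geq c$. Hence \eqref{eq:upper} and \eqref{eq:Lipschitz} give $\max s\leq C$.

If $s\not\equiv0$ on $\{t\leq\eta\}$, then Lemma \ref{lem:barrier} with $\rho=r=\eta$ yields $\eta^{-k-q}\leq C\eta^{-k}$. This is false for small $\eta$. Fix such an $\eta$; then $s=0$ on $\{t\leq\eta\}$. By uniqueness, there is no smooth strictly convex solution.

Let $\rho_0$ be the largest number such that $s=0$ on $\{t\leq\rho_0\}$. Since $s(E_{n+1})>0$, we have $\eta\leq\rho_0<1$. For small $r$, Lemma \ref{lem:barrier} with $\rho=\rho_0+r$ provides a point of $\{t\leq\rho_0+2r\}$ at which $s\geq cr^\beta$. The field $\n t$ is tangent to $\partial\Cth$ and does not vanish near the level $\rho_0$. So this point lies within distance $Cr$ of $\{t\leq\rho_0\}$. Letting $r\to0$ gives the required sequence. As $\n s=0$ on $\{s=0\}$, it also shows that $s\notin C^{1,\alpha'}$ for $\beta-1<\alpha'\leq1$.

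(ii) Choose $\cos\theta<c_2<c_1<0$. Let $\chi_i$ be a convex mollification of $(x-c_i)_+$ at a small scale, and put $b_i=\chi_i(u_{n+1})$. Then $b_i$ vanishes near $\partial\Cth$, and $b_2>0$ on the support of $b_1$. Moreover,
\[
\tau[b_i]=(\chi_i-u_{n+1}\chi_i')g+\chi_i''\,du_{n+1}\otimes du_{n+1}\geq0 ,
\]
and $\tau[b_i]=|c_i|g$ on the upper hemisphere. Thus $b_i\in\cK$ and $W(b_i)>0$. The function
\[
\phi=(b_2+\eta\ell)^{-(k+q)},\qquad0<\eta<1,
\]
is rotationally symmetric and satisfies \eqref{eq:structure}.

Suppose that $s$ is a smooth strictly convex solution, so that $s>0$. Inequality \eqref{eq:upper} with $b=b_1$ gives $\max s\leq C$, uniformly in $\eta$. Fix $r\in(0,\frac12)$ such that $b_2=0$ on $\{t\leq2r\}$. Lemma \ref{lem:barrier} with $\rho=r$ yields $\eta^{-k-q}\leq C$, which fails for small $\eta$.
\end{proof}

\section{The case \texorpdfstring{$k=1$, $0<p<1$}{k=1, 0<p<1}}\label{sec:k1}
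Here $\phi=w^{-p}$, with $w$ as in \eqref{eq:structure}. The idea is to write the right side of the equation as a superposition of data to which Theorem \ref{thm:p1} applies. We use the classical formula
\begin{equation}\label{eq:Stieltjes}
s^{p-1}w^{-p}=\frac{\sin\pi p}\pi\int_0^\infty\frac{t^{p-1}}{s+tw}\,dt .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:k1}]
Suppose that a capillary function $v$ solves $\Delta v+nv=0$. Then $\ell+\eta v$ and $\ell$ have the same $\si_1$, so $v$ is a horizontal linear function by the uniqueness in Theorem \ref{thm:p1}. Hence on even functions the Robin problem for $\Delta+n$ has a bounded inverse $\cG:L^r\to W^{2,r}$, for $1<r<\infty$. Put $T(s)=\cG(s^{p-1}\phi)$.

\emph{Step 1.} Let $s$ be smooth, positive, even and capillary, with $\tau[s]\geq0$. Each $s+tw$ is even and satisfies \eqref{eq:structure}. By Theorem \ref{thm:p1}, $\cG((s+tw)^{-1})\in\cK^+$. Since $\|(s+tw)^{-1}\|_{C^1}\leq C/(1+t)$, we may apply $\cG$ under the integral in \eqref{eq:Stieltjes}, with convergence in $C^2$. Therefore $T(s)\in\cK^+$.

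\emph{Step 2.} An even $s\in\cK$ is a uniform limit of even elements of $\cK^+$, and these are positive. It is the restriction of the support function of an even compact convex set $K\subset\overline{\R^{n+1}_+}$. Hence
\begin{equation}\label{eq:even}
s(u)\geq|\ip{y'}{u'}|+y_{n+1}u_{n+1}\geq|\ip yu|\qquad(y\in K).
\end{equation}
By \eqref{eq:Lipschitz}, the convex set $\mathcal E=\{s\in\cK:s\text{ even},\ \int s=1\}$ is compact in $C^0$. By \eqref{eq:even}, each $s\in\mathcal E$ satisfies $s\geq c|\ip eu|$ for some unit vector $e$. Thus $s^{p-1}$ is uniformly bounded in $L^r$ for each $r<1/(1-p)$. By Vitali's theorem, $s\mapsto s^{p-1}\phi$ is continuous from $\mathcal E$ to $L^r$ for these $r$, among which are some $r>1$.

It follows that $T:\mathcal E\to L^1$ is continuous. Even elements of $\cK$ with bounded integral are uniformly Lipschitz. So Step 1 and approximation show that $T$ maps $\mathcal E$ continuously, in $C^0$, to nonzero even elements of $\cK$. Schauder's theorem gives a fixed point of $s\mapsto T(s)/\int T(s)$ in $\mathcal E$. As $T$ is homogeneous of degree $p-1\neq1$, a multiple of this fixed point satisfies $T(s)=s$.

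\emph{Step 3.} The support function $h$ of the corresponding set $K$ satisfies
\[
\Delta_{\R^{n+1}}h=h^{p-1}|x|^{-p}\phi(x/|x|)
\]
almost everywhere in the cone over $\Cth$. Suppose that $s(\bar u)=0$ for some $\bar u\in\Cth$. Then $K\subset\bar u^\perp$ by \eqref{eq:even}, so $h$ is invariant under $x\mapsto x+t\bar u$. Hence so is $|x|^{-p}\phi(x/|x|)$, for $t\geq0$. This is impossible, since that function is positive and tends to zero as $t\to\infty$. Thus $s>0$, and $s$ is smooth by elliptic regularity. Finally, $s=T(s)\in\cK^+$ by Step 1.
\end{proof}

\begin{thebibliography}{MWWX25}
\bibitem[BCD17]{BCD17} S. Brendle, K. Choi, P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. 219 (2017).
\bibitem[BIS23]{BIS23} P. Bryan, M. N. Ivaki, J. Scheuer, \emph{Constant rank theorems for curvature problems via a viscosity approach}, Calc. Var. Partial Differential Equations 62 (2023).
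\bibitem[Caf00]{Caf00} L. A. Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. 214 (2000).
\bibitem[CW01]{CW01} K.-S. Chou, X.-J. Wang, \emph{A variational theory of the Hessian equation}, Comm. Pure Appl. Math. 54 (2001).
\bibitem[CW06]{CW06} K.-S. Chou, X.-J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. 205 (2006).
\bibitem[GM03]{GM03} P. Guan, X.-N. Ma, \emph{The Christoffel--Minkowski problem I: Convexity of solutions of a Hessian equation}, Invent. Math. 151 (2003).
\bibitem[GX18]{GX18} P. Guan, C. Xia, \emph{$L^p$ Christoffel--Minkowski problem: the case $1<p<k+1$}, Calc. Var. Partial Differential Equations 57 (2018).
\bibitem[HMS04]{HMS04} C. Hu, X.-N. Ma, C. Shen, \emph{On the Christoffel--Minkowski problem of Firey's $p$-sum}, Calc. Var. Partial Differential Equations 21 (2004).
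\bibitem[HI25]{HI25} Y. Hu, M. N. Ivaki, \emph{Capillary $L_p$-Christoffel--Minkowski problem}, arXiv:2512.15464.
\bibitem[HI26]{HI26} Y. Hu, M. N. Ivaki, \emph{Capillary $L_p$-curvature problem}, arXiv:2602.21832.
\bibitem[HIS25]{HIS25} Y. Hu, M. N. Ivaki, J. Scheuer, \emph{Capillary Christoffel--Minkowski problem}, arXiv:2504.09320.
\bibitem[HLYZ05]{HLYZ05} D. Hug, E. Lutwak, D. Yang, G. Zhang, \emph{On the $L_p$ Minkowski problem for polytopes}, Discrete Comput. Geom. 33 (2005).
\bibitem[JTX25]{JTX25} T. Jin, X. Tu, J. Xiong, \emph{Regularity and classification of the free boundary for a Monge--Amp\`ere obstacle problem}, arXiv:2504.21253.
\bibitem[LZ18]{LZ18} D. Li, K. Zhang, \emph{Regularity for fully nonlinear elliptic equations with oblique boundary conditions}, Arch. Ration. Mech. Anal. 228 (2018).
\bibitem[LL26]{LL26} G. Li, M. Liu, \emph{The capillary $L_p$ dual Christoffel--Minkowski problem for $1<p<q\leq k+1$ with $1\leq k\leq n$}, arXiv:2609.37258.
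\bibitem[LT86]{LT86} G. M. Lieberman, N. S. Trudinger, \emph{Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. 295 (1986).
\bibitem[Lut93]{Lut93} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory I: Mixed volumes and the Minkowski problem}, J. Differential Geom. 38 (1993).
\bibitem[MZZ26]{MZZ26} D. Ma, Q. Zhang, H. Zhu, \emph{The capillary dual Orlicz--Christoffel--Minkowski problem}, arXiv:2611.18287.
\bibitem[MWW25a]{MWW25a} X. Mei, G. Wang, L. Weng, \emph{The capillary $L_p$-Minkowski problem}, arXiv:2505.07746.
\bibitem[MWW25b]{MWW25b} X. Mei, G. Wang, L. Weng, \emph{The capillary Christoffel--Minkowski problem}, arXiv:2512.16655.
\bibitem[MWW25c]{MWW25c} X. Mei, G. Wang, L. Weng, \emph{Prescribed $L_p$ curvature problem for convex capillary hypersurface}, arXiv:2512.16686.
\bibitem[MWWX25]{MWWX25} X. Mei, G. Wang, L. Weng, C. Xia, \emph{Alexandrov--Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary II}, Math. Z. (2025).
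\bibitem[Sch14]{Sch14} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem[STW04]{STW04} W. Sheng, N. S. Trudinger, X.-J. Wang, \emph{Convex hypersurfaces of prescribed Weingarten curvatures}, Comm. Anal. Geom. 12 (2004).
\end{thebibliography}
\end{document}
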